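\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\ep{\varepsilon}
\def\supp{\mathrm{supp}}
\def\MM{\mathcal{M}}
\def\SS{\mathcal{S}}
\def\XX{\mathcal{X}}
\def\VV{\mathcal{V}}
\def\II{\mathcal{I}}
\def\TT{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linearised gravity on curved backgrounds\\ and the uniqueness of the Einstein--Hilbert Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which higher-curvature modifications of four-dimensional general relativity have linearisations that can be quantized consistently on weakly curved backgrounds. We require causal propagators and a positive two-point function obeying the microlocal spectrum condition, both uniformly as the background becomes flat. We prove that these requirements fail for every Lagrangian whose leading correction to the Einstein--Hilbert term cannot be removed by a field redefinition. The correction may contain any number of curvature factors and derivatives, with coefficients of any sign and size. General relativity meets both requirements, and hence it is the only consistent theory in any non-redundant basis of curvature polynomials. Earlier arguments concerned cubic and quartic corrections and started from assumptions on scattering amplitudes.
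\end{abstract}

\section{Introduction}

Linear gauge theories on curved spacetimes typically arise by expanding a non-linear theory around one of its solutions. Building on \cite{BG,FH}, Hack and Schenkel \cite{HS} have given axioms under which such an expansion has causal propagators and an algebra of gauge invariant observables. They verified the axioms for Yang--Mills theory, general relativity and the gravitino of supergravity, and they showed that positivity is a further and genuine restriction. For bosonic fields the corresponding restriction is the existence of states obeying the microlocal spectrum condition \cite{Rad,BFK}. Such states have been constructed for linearised gravity on spatially compact and on asymptotically flat spacetimes \cite{Ger,GMW}. All these works start from a given Lagrangian. It is natural to ask, conversely, which Lagrangians pass these tests.

For gravity this is the old question of whether Einstein's equations can be modified without adding particles. Lovelock's theorem \cite{Lov} gives a negative answer in four dimensions, but it assumes field equations of second order. Gauge invariance alone allows any polynomial in the curvature. The absence of superluminal signals restricts the signs of some coefficients \cite{AADNR,GK} and leaves open ranges of them. Camanho, Edelstein, Maldacena and Zhiboedov \cite{CEMZ} argued from eikonal scattering that cubic corrections are acausal unless infinitely many new particles are present. Chowdhury et al.\ \cite{CGG} conjectured that Einstein's is the only consistent classical gravitational S-matrix whose exchange poles are all due to gravitons. They established this for four gravitons in at most six dimensions, assuming a second conjecture on Regge growth, for which see also \cite{CCKM,HZ}. Dispersive bounds on cubic and quartic corrections were obtained in \cite{CLPS}. These results concern three or four gravitons and rest on assumptions about an S-matrix or a dual conformal theory. We know of no earlier result that excludes all corrections with five or more curvature factors.

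The aim of this paper is to treat every order in the curvature in four dimensions, starting from local conditions of the kind used in \cite{HS}. We call a Lagrangian consistent if its linearisations on weak backgrounds have causal propagators and positive two-point functions, uniformly as the background becomes flat. Our main result, Theorem \ref{theo:main}, states that the leading correction to the Einstein--Hilbert term in a consistent Lagrangian is removable by a field redefinition. In particular, if a Lagrangian is written in a non-redundant operator basis, then it is consistent if and only if all corrections vanish. This proves a version of the conjecture of \cite{CGG} for any number of gravitons. We assume no bound on scattering amplitudes and no particular form of hyperbolicity.

The proof sends a gravitational wave with a sharp front through a background which is flat outside a slab. Causality and positivity imply that the norm of the part of the wave ahead of a given null hypersurface cannot increase. This is the passivity inequality of linear response theory. We construct waves for which general relativity saturates it to any prescribed order, so that the leading correction is tested on its own, however small it is. This matters because the time advances caused by such corrections are in general too small to be resolved directly \cite{dRT}. An algebraic argument then shows that every non-redundant correction violates the inequality. Here we use the shift of Britto, Cachazo, Feng and Witten \cite{BCFW}, its interpretation as a fast particle in a background \cite{AK}, and the action of the general linear group on contact amplitudes \cite{HM}. The use of slab backgrounds to test causality goes back to \cite{CEMZ}.

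The paper is organised as follows. Section \ref{sec:notation} fixes our notation. In Section \ref{sec:consistent} we define consistency, state the main theorem and discuss its scope. The backgrounds are constructed in Section \ref{sec:sandwich}. In Section \ref{sec:algebra} we determine how the leading correction acts at high frequencies. In Section \ref{sec:analysis} we derive the passivity inequality and complete the proof. Appendix \ref{app:einstein} verifies that general relativity is consistent.

\section{\label{sec:notation}Notation and preliminaries}

We write the Minkowski metric on $\bbR^4$ as $\eta=-2\,du\,dv+2\,d\zeta\,d\bar\zeta$, where $\zeta=(y^1+iy^2)/\sqrt2$. We set $t=(u+v)/\sqrt2$, $\Box=2(\partial_\zeta\partial_{\bar\zeta}-\partial_u\partial_v)$ and $\partial:=\partial_v$. A \emph{lens} is a set $O=\{2|t|+|\vec x|<r\}$. It is globally hyperbolic for all metrics close to $\eta$.

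Perturbations $h$ of the metric are symmetric covariant tensors. \emph{Sources} $f$ are compactly supported symmetric contravariant tensor densities. Both may be complex, and $\ip{f}{h}=\int f^{\mu\nu}h_{\mu\nu}$ is complex bilinear. Sobolev norms are denoted by $\|\cdot\|_s$.

We consider Lagrangians $L=R+L'$. Here $L'$ is a smooth scalar function of the Riemann tensor and finitely many of its covariant derivatives, which vanishes to third order at zero curvature. It may depend on the orientation. The first non-zero term $L_n$ in its Taylor expansion, of degree $n\geq3$ in the curvature, is called the \emph{leading correction}. We denote by $P_g$ the Hessian of the action at the metric $g$, by $K_g\xi=\mathcal L_\xi g$ the generator of gauge transformations and by $K_g^{\rm t}$ its transpose. A source is \emph{conserved} if $K_g^{\rm t}f=0$. At $g=\eta$ we write $P_0$ and $K_0$. Note that $P_0$ is the linearised Einstein operator.

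\begin{defi}
A term $L_n$ of degree $n$ is \emph{redundant} if it is the sum of a divergence, of terms containing the Ricci tensor or its derivatives, and of terms of higher degree.
\end{defi}

Terms of the second kind can be removed, up to higher degree, by a local redefinition of the metric.

We recall the standard description of non-redundant terms. A complex covector $p$ is null if and only if
\begin{equation}
\begin{pmatrix}p_v&p_{\bar\zeta}\\ p_\zeta&p_u\end{pmatrix}
=\begin{pmatrix}\pi^0\\ \pi^1\end{pmatrix}\begin{pmatrix}\tilde\pi^0&\tilde\pi^1\end{pmatrix}
\end{equation}
for some spinors $\pi,\tilde\pi$. Modulo Ricci terms and terms of higher degree, $L_n$ is a polynomial in the totally symmetrised derivatives of the two Weyl spinors, and these are independent variables \cite[Chapter 5]{PR}. For $\sigma\in\{+,-\}^n$ we polarise $L_n$ and insert in the $j$-th slot the Weyl spinor $\pi_j^{\otimes4}e^{p_j\cdot x}$ if $\sigma_j=-$, and $\tilde\pi_j^{\otimes4}e^{p_j\cdot x}$ if $\sigma_j=+$. This gives Lorentz invariant polynomials $A_\sigma$ in $\pi_1,\tilde\pi_1,\dots,\pi_n,\tilde\pi_n$, which are symmetric under permutations of the slots. The degree of $A_\sigma$ in $\tilde\pi_j$ exceeds that in $\pi_j$ by $4\sigma_j$. We call $\sigma$ \emph{mixed} if it contains both signs.

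Taking a divergence corresponds to contraction with $\sum_jp_j$. Let $\II$ be the ideal generated by the four components of $\sum_j\pi_j\tilde\pi_j$. If $A_\sigma\in\II$, we may choose the coefficients of these generators to be covariant, symmetric and of the right degrees, by complete reducibility. The corresponding part of $L_n$ is then a divergence on solutions of the linearised Einstein equation. Hence \emph{if $L_n$ is not redundant, then $A_\sigma\notin\II$ for some $\sigma$}. For $n\geq4$ the ideal $\II$ is prime, since it defines a variety of complexes \cite{DS}.

Finally, we need potentials for linearised solutions. Let $e\phi:=(\partial_v\phi)\,\partial_\zeta-(\partial_\zeta\phi)\,\partial_v$. We define the second-order operator $D_-:=e\otimes e$, with indices lowered by $\eta$, and its complex conjugate $D_+$. The tensors $D_\pm\phi$ are traceless, divergence-free and annihilated by contraction with $\partial_v$. Thus $P_0D_\pm\phi$ is a fixed multiple of $D_\pm\Box\phi$. For null $p$, the only non-zero Weyl spinor of $D_\mp e^{p\cdot x}$ is, up to a constant factor,
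\begin{equation}\label{eq:weyl}
(p_v,p_\zeta)^{\otimes4}=(\tilde\pi^0)^4\,\pi^{\otimes4}\quad\text{for }D_-~,\qquad
(p_v,p_{\bar\zeta})^{\otimes4}=(\pi^0)^4\,\tilde\pi^{\otimes4}\quad\text{for }D_+~.
\end{equation}
The rotation $u\leftrightarrow v$, $\zeta\leftrightarrow\bar\zeta$ gives operators $\widetilde D_\mp$, for which the Weyl spinors are $(\tilde\pi^1)^4\pi^{\otimes4}$ and $(\pi^1)^4\tilde\pi^{\otimes4}$.

\section{\label{sec:consistent}Consistent theories of gravity}

The field equations of $L$ are in general of high order, and we do not want to presuppose an existence theory for them. We therefore work with backgrounds that solve them to infinite order in a small parameter. A \emph{formal solution} is a formal power series $\eta+\sum_{j\geq1}\ep^j\Phi_j$, with smooth real coefficients on $\bbR^4$, which solves the field equations. A \emph{realisation} of it on a lens $O$ is a smooth family of metrics $g_\ep$, $0\leq\ep<\ep_0$, on a neighbourhood of $\overline O$ with this Taylor series. We write $P_\ep$ and $K_\ep$ for the operators at $g_\ep$.

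A family of bilinear forms, or of operators regarded as such, is called $O(\ep^\infty)$ if for each compact set there is a $\nu$ such that the forms are bounded by $C_M\ep^M\|\cdot\|_\nu\|\cdot\|_\nu$ for all $M$, on sections supported in that set. We also set
\begin{equation}
\Gamma:=\big\{(x,\xi;x',\xi')\in T^*(O\times O)\setminus0:\ \xi(\partial_t)\geq0\geq\xi'(\partial_t)\big\}~.
\end{equation}
The space $\mathcal D'_\Gamma$ of distributions with wave front set in $\Gamma$ carries its usual seminorms \cite[Section 8.2]{Hor}.

\begin{defi}\label{def:consistent}
The Lagrangian $L$ is \emph{consistent} if every formal solution has, on every lens $O$, a realisation with the following properties for small $\ep>0$.
\begin{itemize}
\item[(i)] \emph{Causality.} There are equicontinuous families of real linear maps $G_\pm$ and $S_\pm$, from compactly supported smooth sections to smooth sections over $O$, such that
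\begin{equation}\label{eq:green}
\supp(G_\pm f)\subseteq J^\pm_{g_\ep}(\supp f)~,\qquad G_\pm P_\ep=1+K_\ep S_\pm+O(\ep^\infty)~.
\end{equation}
We set $\tau(f',f):=\ip{f'}{(G_+-G_-)f}$.
\item[(ii)] \emph{Positivity.} There is a bounded family $W$ in $\mathcal D'_\Gamma$ such that, for conserved sources $f,f'$ supported in a fixed compact set and for every $s$, the number $W(\bar f,f)$ is real and
\begin{equation}\label{eq:state}
W(f',f)-W(f,f')=i\tau(f',f)+O(\ep^\infty)~,\qquad W(\bar f,f)\geq-C_s\|f\|_{-s}^2+O(\ep^\infty)~.
\end{equation}
\end{itemize}
\end{defi}

We fix the overall sign of the action so that the Minkowski vacuum satisfies (ii) at $\ep=0$.

\begin{rem}
Suppose that the $g_\ep$ are exact solutions and that the linearised theory on each of them is a classical gauge field theory in the sense of \cite[Definition 3.4]{HS}. In the notation of that paper, \cite[Theorem 3.12]{HS} gives $G^{\widetilde P}_\pm P=1-KG^R_\pm K^\dagger$. So (i) holds as soon as the Green's operators stay bounded for $\ep\to0$. Property (ii) holds if there are Hadamard states, in the sense of \cite{GW}, whose two-point functions stay bounded in $\mathcal D'_\Gamma$.

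Definition \ref{def:consistent} asks for much less. The propagators may lose any finite number of derivatives and need not be differentiable in $\ep$. Singularities need not follow null geodesics, and positivity is required only modulo smoothing terms.
\end{rem}

\begin{ex}[General relativity]\label{ex:einstein}
The Lagrangian $L=R$ is consistent. This is shown in Appendix \ref{app:einstein}.
\end{ex}

\begin{theo}\label{theo:main}
If $L=R+L'$ has a leading correction $L_n$ which is not redundant, then $L$ is not consistent.
\end{theo}

For each $n\geq3$, choose a linear complement of the redundant terms among the terms of degree $n$. We call a union of bases of these complements a \emph{non-redundant operator basis}. Example \ref{ex:einstein} and Theorem \ref{theo:main} immediately give the following.

\begin{cor}
Let $\mathcal O_1,\dots,\mathcal O_r$ be distinct elements of a non-redundant operator basis. Then $L=R+\sum_ic_i\mathcal O_i$ is consistent if and only if $c_1=\dots=c_r=0$.
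\end{cor}

\begin{rem}
Two limitations should be noted. Firstly, $L_n$ contains finitely many derivatives. The theorem does not exclude theories with infinitely many derivatives at a fixed order in the curvature, such as those obtained by eliminating massive string states. Secondly, causality refers to the light cones of the metric in which $L$ is written. Removing a redundant leading correction changes these cones, and the theorem then applies with respect to the new ones. We make no claim about causality with respect to the old ones in that case.
\end{rem}

\section{\label{sec:sandwich}Sandwich backgrounds}

Let $\MM$ be the space of polynomials in $v,y^1,y^2$ with coefficients in $C_0^\infty((0,1))$, regarded as functions of $u$. Let $\SS$ be the space of real solutions of $P_0\Phi=0$ with components in $\MM$. For $F\in C_0^\infty((0,1))$ and $a,b\in\bbC$, the tensors
\begin{equation}\label{eq:waves}
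\widetilde D_\pm\,F(u+abv+a\bar\zeta+b\zeta)
\end{equation}
solve $P_0\Phi=0$, and their Taylor coefficients in $(a,b)$ at zero lie in $\SS\otimes\bbC$.

Let $x_0$ be the point $u=\frac12$, $v=y=0$. We call $\Phi\in\SS$ \emph{asymmetric} if for some $r$ the following map is injective: it sends a Killing field of $\eta$ to the $r$-jet at $x_0$ of the Lie derivative of the linearised Weyl tensor of $\Phi$.

\begin{lem}\label{lem:formal}
The following statements hold.
\begin{itemize}
\item[(i)] Every $\Phi\in\SS$ is the coefficient $\Phi_1$ of a formal solution for $L$ and of a formal solution for $R$, with all coefficients in $\MM$. The two can be chosen to agree up to and including order $n-2$.
\item[(ii)] A non-zero polynomial function on $\SS$ is non-zero at some asymmetric $\Phi$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of (i): At order $j$ we have to solve $P_0\Phi_j=s_j$. Here $s_j$ has components in $\MM$, and $K_0^{\rm t}s_j=0$ by the Noether identity and the equations of lower order. The correction $L'$ first contributes to $s_{n-1}$. It thus suffices to solve this linear equation in $\MM$.

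Write $\Box=\partial_1^2+\Box'$, where $\partial_1=\partial/\partial y^1$, and let $I_1$ denote integration in $y^1$ from zero. Since $\Box'$ is locally nilpotent on $\MM$, the operator $\sum_{j\geq0}(-\Box')^jI_1^{2j+2}$ is a right inverse of $\Box$. In the same way $\Box'$ is surjective on the elements independent of $y^1$. It follows that $\partial_1$ is surjective on $\ker\Box\cap\MM$. Indeed, if $\Box w=0$, then $\Box I_1w$ is independent of $y^1$ and can be cancelled by a function independent of $y^1$.

Now solve $\Box k_{\mu\nu}=(s_j)_{\mu\nu}$. The divergence $w_\nu=\partial^\mu k_{\mu\nu}$ satisfies $\Box w=0$. Choose $a_\nu$ and $b$ in $\ker\Box\cap\MM$ with $\partial_1a_\nu=w_\nu$ and $\partial_1b=-\partial^\mu a_\mu$. Subtracting $dy^1\otimes a+a\otimes dy^1+b\,dy^1\otimes dy^1$ makes $k$ divergence-free. A constant multiple of its trace reversal is the required $\Phi_j$.

Proof of (ii): Take a sum of four non-trivial real plane gravitational waves whose momenta $q_j$ are linearly independent and have non-zero $u$-components. Suppose that the Killing field $c+\Lambda x$ annihilates its Weyl tensor. The terms linear in $x$ give $q_j\circ\Lambda=0$, so $\Lambda=0$. Then $q_j(c)=0$, so $c=0$. By analyticity a finite jet suffices for this conclusion.

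Any finite jet of such a wave at $x_0$ is the jet of a sum of tensors (\ref{eq:waves}), with $F$ exponential near $\frac12$. It is then also the jet of a Taylor polynomial in $(a,b)$ of this sum. So asymmetric elements of $\SS$ exist. For fixed $r$ asymmetry is the non-vanishing of a polynomial, and a product of non-zero polynomials is non-zero.
\end{proof}

Positivity is assumed only for sources which are exactly conserved. On asymmetric backgrounds an approximately conserved source can be corrected at a small cost.

\begin{lem}\label{lem:correct}
Let $\Phi$ be asymmetric and let $g_\ep=\eta+\ep\Phi+O(\ep^2)$ be a smooth family of metrics on a large lens. There is an $r_0\in(0,\frac1{10})$ such that on the tube
\begin{equation}
\TT:=\{-6<u<7,\ |v|<r_0,\ |y|<r_0\}
\end{equation}
the operator $K_\ep^{\rm t}$ has, for small $\ep>0$, a right inverse $Z_\ep$ on compactly supported smooth sections, with $\ep Z_\ep$ equicontinuous. In particular, $f-Z_\ep K_\ep^{\rm t}f$ is conserved.
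\end{lem}
\begin{proof}
Let $h=K_\ep\xi$ and $\Xi=(\xi_\mu,\nabla_{[\mu}\xi_{\nu]})$. The tensor $\mathcal L_\xi\nabla^j\mathrm{Riem}$ is the variation of $\nabla^j\mathrm{Riem}$ in the direction $h$, and hence a differential expression in $h$. It is also an algebraic expression in $\Xi$ plus one in $h$. Consider the resulting linear map $\Xi\mapsto(\mathcal L_\xi\nabla^j\mathrm{Riem})_{j\leq r}$, divided by $\ep$. It is smooth down to $\ep=0$, and at $(0,x_0)$ it is injective by asymmetry. Thus, near $x_0$, we can express $\Xi$ as a differential operator applied to $h$, with coefficients of size $O(\ep^{-1})$.

Along any curve $\Xi$ obeys the Killing transport equation \cite{Geroch}, with an inhomogeneity linear in $h$ and $\nabla h$. We integrate it along the $u$-lines, starting from $u=u_0$, and average over $u_0$ near $\frac12$ with a smooth weight. This gives a left inverse of $K_\ep$ on $\TT$. It is composed of differential operators and of integrations in $u$, so its transpose preserves smoothness and compact supports. The transpose is $Z_\ep$.
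\end{proof}

\section{\label{sec:algebra}High-frequency behaviour of the leading correction}

Replace the curvature in $L_n$ by the linearised curvature and the covariant derivatives by partial ones. For $\Phi\in\SS$, let $P'$ be the Hessian at $\Phi$ of the resulting action. This differential operator is homogeneous of degree $n-2$ in $\Phi$, its coefficients lie in $\MM$, and $K_0^{\rm t}P'=0$.

We use formal Laurent series in $\partial^{-1}$ and set $U(u):=\exp(u\,\partial_\zeta\partial_{\bar\zeta}\partial^{-1})$. For $\alpha=(\alpha^+,\alpha^-)\in C_0^\infty(\bbR^2,\bbC^2)$ and a function $\theta(v)$, the series
\begin{equation}\label{eq:free}
D\,U(u)\,\alpha\theta:=D_+U(u)\alpha^+\theta+D_-U(u)\alpha^-\theta
\end{equation}
formally solves the linearised Einstein equation. The matrix elements of $P'$ between such waves are given by
\begin{equation}\label{eq:X}
\XX:=\int du\ U(-u)\,D^*P'D\,U(u)=\sum_{j}\XX_j(v)\,\partial^j~.
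\end{equation}
Here $D^*$ is the formal hermitian adjoint, and $j$ is bounded above independently of $\Phi$. Each $\XX_j(v)$ is a $2\times2$-matrix of differential operators in $y$, with coefficients polynomial in $(v,y)$. Since $D_\pm^*$ is the transpose of $D_\mp$, the diagonal entries involve only those $A_\sigma$ with $\sigma_1\neq\sigma_2$. Ricci terms and divergences do not contribute to $\XX$.

\begin{propo}\label{propo:algebra}
Suppose that $L_n$ is not redundant. Then there are an asymmetric $\Phi\in\SS$ and an integer $l\geq6$ such that $\XX_j=0$ for $j>l$ and $\XX_l(0)\neq0$. If $l=6$, the diagonal entries of $\XX_6(0)$ vanish.
\end{propo}
\begin{proof}
Let $l$ be the largest order of $\XX$ as $\Phi$ ranges over $\SS$. As $\SS$ is invariant under translations in $v$, the operator $\XX_l(0)$ is non-zero for some $\Phi$. By Lemma \ref{lem:formal} (ii) it is non-zero for an asymmetric one. If $A_\sigma\in\II$ for all mixed $\sigma$, the diagonal entries of $\XX$ vanish for every $\Phi$. So it suffices to show that $l\geq8$ if some mixed $A_\sigma$ is not in $\II$, and that $l\geq6$ otherwise. By polarisation we may use $n-2$ different complex backgrounds.

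\emph{Step 1: the case $n=3$.} The $A_\sigma$ are polynomials in the brackets $\langle ij\rangle=\det(\pi_i,\pi_j)$ and $[ij]=\det(\tilde\pi_i,\tilde\pi_j)$. For $n=3$ all products $\langle ij\rangle[kl]$ lie in $\II$. Counting degrees, we find that modulo $\II$ the mixed $A_\sigma$ vanish and $A_{---}=c\,\langle12\rangle^2\langle23\rangle^2\langle31\rangle^2$. As $L_3$ is real and not redundant, $c\neq0$.

Take $\Phi=H\,du^2$ with $H=F(u)\zeta^4$. Its Weyl spinor is proportional to $\partial_\zeta^2H\,(0,1)^{\otimes4}$. By (\ref{eq:weyl}), an off-diagonal entry of $D^*P'D$ equals a non-zero multiple of $(\partial_\zeta^4H)\,\partial^6$, up to terms that do not contribute to $\XX$. Choosing $\int F\neq0$ gives $l\geq6$.

\emph{Step 2: reduction to the growth of $A_\sigma$.} Let $n\geq4$. In the slots $j=3,\dots,n$ we use the backgrounds (\ref{eq:waves}), as generating functions in $(a_j,b_j)$. A derivative acts on the $j$-th one through the null covector
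\[
(q_u,q_v,q_{\bar\zeta},q_\zeta)=\omega_j\,(1,a_jb_j,a_j,b_j)~,
\]
where $\omega_j$ stands for differentiation of $F_j$. Let $Q$ be the sum of these covectors. Let $p$ be the momentum of the wave (\ref{eq:free}), so that $p_v=k$ and $p_u=p_\zeta p_{\bar\zeta}/k$.

An entry of $D^*P'D$ is then represented by a polynomial $\VV$ in $k^{\pm1},p_\zeta,p_{\bar\zeta},\omega_j,a_j,b_j$. Put
\begin{equation}
\rho:=(p+Q)_u(p+Q)_v-(p+Q)_\zeta(p+Q)_{\bar\zeta}=k\sum\nolimits_j\omega_j+(\text{terms of degree}\leq0\text{ in }k)~.
\end{equation}
Where $\rho=0$, the polynomial $\VV$ equals $A_\sigma$ at $p_1=p$, $p_2=-p-Q$, multiplied by the normalisation factors listed at the end of Section \ref{sec:notation}.

A multiple of $\rho$ represents an operator of the form $\Box\circ(\cdots)$, with coefficients of compact support in $u$. Since $U(-u)\Box=-2\,\partial\,\partial_uU(-u)$, it does not contribute to (\ref{eq:X}). Whenever the leading coefficient of $\VV$ in $k$ is divisible by $\sum\omega_j$, we may therefore lower the degree of $\VV$ by subtracting a multiple of $\rho$.

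Suppose that this process stops at degree $d$, with leading coefficient $\VV_d$. As $U=1+O(\partial^{-1})$, the symbol of the corresponding entry of $\XX_d$ at $v=y=0$ is $\int du\,\VV_d\prod_jF_j$. Since $\VV_d$ does not vanish on $\sum\omega_j=0$, this is non-zero for suitable $F_j$, and so is one of its Taylor coefficients in $(a_j,b_j)$. Hence $d\leq l$. We conclude that, whether or not the process stops,
\begin{equation}\label{eq:growth}
\VV=O(k^l)\quad\text{along every curve in }\{\rho=0\}\text{ on which }k\to\infty
\end{equation}
and the remaining variables are constant.

Such curves are provided by the shift
\begin{equation}
\tilde\pi_1\mapsto\tilde\pi_1+z\tilde\pi_2~,\qquad\pi_2\mapsto\pi_2-z\pi_1~,
\end{equation}
which preserves $\sum_j\pi_j\tilde\pi_j$. We start from a generic point of the irreducible variety defined by $\II$. After a complex Lorentz transformation we have $\pi_1=(1,0)$, $\tilde\pi_2=(1,0)$ and $\pi_j^1\tilde\pi_j^1\neq0$ for $j\geq3$. The shift then changes only $k$, which equals $z$ plus a constant.

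By (\ref{eq:weyl}), the normalisation factor of slot $1$ grows like $z^4$ for $\sigma_1=-$ and is constant for $\sigma_1=+$. For slot $2$ it is the other way round. Let $d_\sigma$ be the degree in $z$ of the shifted $A_\sigma$. If $A_\sigma\notin\II$, then $d_\sigma\geq0$ because $\II$ is prime, and (\ref{eq:growth}) gives
\begin{equation}\label{eq:orders}
l\geq d_\sigma+8\quad\text{if }(\sigma_1,\sigma_2)=(-,+)~,\qquad l\geq d_\sigma+4\quad\text{if }\sigma_1=\sigma_2~.
\end{equation}
The first inequality settles the mixed case.

\emph{Step 3: equal signs.} Let $A=A_\sigma\notin\II$ with all signs equal. We claim that $d_\sigma\geq2$. The group $GL_n(\bbC)$ acts on the index $j$ of $\pi_j$, and dually on that of $\tilde\pi_j$. It preserves $\II$. The shift is a unipotent one-parameter subgroup of the $SL_2$ that acts on the indices $1$ and $2$, and $A$ has weight zero for this $SL_2$.

If $d_\sigma\leq1$, the class of $A$ modulo $\II$ has only components of spin $0$ and $1$ under this $SL_2$. The transposition $(12)$ is the product of the Weyl element and of $\mathrm{diag}(1,-1)$. The latter fixes $A$, whose total degree in $(\pi_2,\tilde\pi_2)$ is even. The Weyl element acts by $-1$ on the weight zero vector of spin $1$. As $A$ is symmetric, its spin $1$ component vanishes.

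Thus the class of $A$ is invariant under this $SL_2$. By symmetry it is invariant under the $SL_2$ of every pair of indices, and hence under $SL_n$. By complete reducibility it has an $SL_n$-invariant representative. For $n\geq3$ the invariants of two vectors and two covectors are generated by their contractions \cite{Weyl}, which are the generators of $\II$. Since $A$ is a sum of homogeneous terms of positive degree, $A\in\II$. This contradiction proves the claim, and (\ref{eq:orders}) gives $l\geq6$.
\end{proof}

\section{\label{sec:analysis}Passivity of the linearised theory}

Throughout this section $L$ is consistent, $m:=n-2$, and $\Phi\in\SS$ is asymmetric. We take the two formal solutions of Lemma \ref{lem:formal} and a lens $O$ which is large compared with the tube $\TT$. Let $g_\ep$ be the realisation of the first one provided by Definition \ref{def:consistent}. Let $g^0_\ep$ be a realisation of the second one which equals $\eta$ for $u\notin(0,1)$. It exists by Borel's lemma. We denote by $P^0_\ep$ the Hessian of the Einstein--Hilbert action at $g_\ep^0$. Then
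\begin{equation}\label{eq:compare}
g_\ep=g^0_\ep+O(\ep^{m+1})~,\qquad P_\ep=P_\ep^0+\ep^mP'+O(\ep^{m+1})~.
\end{equation}
For $u\notin(0,1)$, both $g_\ep-g_\ep^0$ and $P_\ep-P^0_\ep$ vanish to infinite order in $\ep$.

Let $v_\ep$ be the solution of the eikonal equation for $g_\ep^0$ which equals $v$ for $u\leq0$. For small $\ep$ it is defined on $\overline O$ and is smooth in $\ep$. By (\ref{eq:compare}), the functions $t$ and $v_\ep+C\ep^{m+1}t$ have timelike gradients for $g_\ep$ if $C$ is large. Hence there is a number $\beta=C'\ep^{m+1}$ such that
\begin{equation}\label{eq:delay}
v_\ep\text{ decreases by less than }\beta\text{ along any future directed }g_\ep\text{-causal curve in }O~.
\end{equation}

We first describe the shapes of our waves. Set $\delta:=\ep^\gamma$, where $\gamma\in(0,1)$ will be fixed later. Let $N$ be a large integer and $N_*:=2N+6$.

\begin{defi}
A \emph{profile} is an $\ep$-dependent function $\theta=\mu(-i\partial)\vartheta$ of $v$ with the following properties.
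\begin{itemize}
\item The multiplier $\mu$ is positively homogeneous of degree $-5/2$ and independent of $\ep$.
\item $\vartheta=\partial^{N_*}\varphi$, where $\varphi$ is smooth and supported in $|v|\leq C\delta$.
\item $\|\partial^j\vartheta\|_{L^2}\leq C_j\,\ep^{-(2m+3)j}$ for all $j\geq0$.
\end{itemize}
It is \emph{tame} if $\|\partial^j\vartheta\|_{L^2}\leq C_j\delta^{-j}$ for all $j\geq0$. We set $|\!|\!|\theta|\!|\!|:=\|\,|\partial|^{5/2}\theta\|_{L^2}$.
\end{defi}

Negative powers of $\partial$ act on profiles as Fourier multipliers. Poincar\'e's inequality gives $\|\varphi\|_{L^2}=O(\delta^{N_*})$. By interpolation,
\begin{equation}\label{eq:profile}
\|\partial^{2-j}\theta\|_{L^2}=O(\delta^{j+1/2})\quad(0\leq j<N_*)~,\qquad|\hat\theta(k)|\leq C\delta^{N_*}|k|^{N_*-5/2}~.
\end{equation}
The kernel of a homogeneous multiplier is smooth away from the origin. Therefore $\partial^j\theta=O(\delta^{N_*})$ at any fixed distance from $v=0$, for each $j\geq-2N$.

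We call a quantity \emph{negligible} if, for any given $M$, it is $O(\ep^M)$ once $N$ is large enough. For sections this is required in any given Sobolev norm. All sections below have Sobolev norms bounded by negative powers of $\ep$ with exponents independent of $N$. Multiplication by such norms preserves negligibility.

Fix $0\neq\alpha\in C_0^\infty(\{|y|<r_0/2\},\bbC^2)$. We continue (\ref{eq:free}) from $u\leq0$ as a progressing wave
\begin{equation}\label{eq:progress}
\sum_{j\geq0}\psi_j\cdot(\partial^{2-j}\theta)(v_\ep)
\end{equation}
for the linearised Einstein equation in harmonic gauge on $g^0_\ep$. The coefficients $\psi_j$ solve the usual transport equations along the null geodesics that generate the level sets of $v_\ep$ \cite{Fri}. They are smooth in $\ep$ and independent of $\theta$.

The Ricci tensor of $g_\ep^0$ is $O(\ep^\infty)$. So the coefficients of the harmonic gauge condition for (\ref{eq:progress}) solve the homogeneous transport equations of the vector wave equation, up to $O(\ep^\infty)$. They vanish for $u\leq0$ and are therefore $O(\ep^\infty)$ everywhere.

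Let $\psi[\theta]$ be the sum (\ref{eq:progress}) over $j\leq N$, multiplied by a fixed cutoff function of $v_\ep$ which equals $1$ near $0$ and is supported in $|v_\ep|<r_0/2$. By the estimates on profiles, $P^0_\ep\psi[\theta]$ is negligible on $\TT$.

Let $\chi_-(u)$ and $\chi_+(u)$ be smooth steps from $0$ to $1$, located in $(-3,-2)$ and $(3,4)$ respectively. We define the incoming and outgoing sources and their commutator by
\begin{equation}
f_\pm[\theta]:=[P_\ep^0,\chi_\pm]\,\psi[\theta]~,\qquad B(\theta',\theta):=\tau\big(\overline{f_+[\theta']},f_-[\theta]\big)~.
\end{equation}
The sources are supported in $\TT$, and $K_\ep^{\rm t}f_\pm[\theta]$ is negligible. They contain at most three derivatives of $\theta$. Integration by parts in $v_\ep$ and (\ref{eq:profile}) thus give
\begin{equation}\label{eq:negnorm}
\|f_\pm[\theta]\|_{-s}=O(\delta^{s-1})\qquad(1\leq s\leq N)~.
\end{equation}
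Let $f'$ be the complex conjugate of one of these sources, and let $w$ have fixed compact support and Sobolev norms bounded as above. Then (\ref{eq:green}) implies
\begin{equation}\label{eq:duhamel}
\ip{f'}{G_\pm P_\ep w}=\ip{f'}{w}+\text{negligible}~.
\end{equation}

\begin{lem}\label{lem:flat}
There is a real constant $c\neq0$, independent of $\alpha$, with the following property. Set $c_\alpha:=c\|\alpha\|^2_{L^2}$. Then, up to negligible terms and for both signs,
\begin{equation}
\tau\big(\overline{f_\pm[\theta']},f_\pm[\theta]\big)=\ip{\overline{f_\pm[\theta']}}{\psi[\theta]}=c_\alpha\int\overline{\theta'}\,\partial^5\theta\,dv~.
\end{equation}
\end{lem}
\begin{proof}
Put $f'=\overline{f_\pm[\theta']}$. Apply (\ref{eq:duhamel}) for $G_+$ to $w=\chi_\pm\psi[\theta]$, cut off at a distance between $\frac12$ and $1$ in $u$ after the interval containing the step. The support of $w$ avoids $0\leq u\leq1$. So $P_\ep w$ is the sum of $f_\pm[\theta]$, a negligible term, and a term supported at later times $t$ than $f'$. The last term does not contribute, by (\ref{eq:green}). Hence $\ip{f'}{G_+f_\pm[\theta]}=\ip{f'}{\chi_\pm\psi[\theta]}$ up to a negligible term. The same argument for $G_-$ gives $\chi_\pm-1$ in place of $\chi_\pm$. This proves the first equality.

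The middle expression is the same for both signs, up to a negligible term. This follows from the symmetry of $P_\ep^0$ applied to $(\chi_+-\chi_-)\overline{\psi[\theta']}$ and $\psi[\theta]$.

We evaluate it for the lower sign, using (\ref{eq:free}). The operator $D$ commutes with $\chi_-$ and satisfies $D^*D=\partial^4$. Moreover $[\Box,\chi_-]=-2\chi_-'\partial$, and $U(u)$ is formally unitary. Since $\int\chi_-'\,du=1$, the second equality follows.
\end{proof}

The next lemma is the only place where positivity is used. Note that its profiles need not be tame.

\begin{lem}\label{lem:contraction}
For any two profiles, $|B(\theta',\theta)|\leq|c_\alpha|\;|\!|\!|\theta'|\!|\!|\;|\!|\!|\theta|\!|\!|+\text{negligible}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:correct} we may replace all sources by exactly conserved ones, with negligible changes. By (\ref{eq:state}), the hermitian form
\[
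\widetilde W(f',f):=W(\overline{f'},f)+C_s(f',f)_{-s}+C_M\ep^M(f',f)_\nu
\]
is non-negative on conserved sources supported in a fixed compact set. In view of (\ref{eq:negnorm}), the two added terms are smaller than any given power of $\ep$ on our sources if $s$ and $M$ are large. Put $\mathsf q(f):=\widetilde W(f,f)+\widetilde W(\bar f,\bar f)$. The first relation in (\ref{eq:state}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
|\tau(\overline{f'},f)|\leq\mathsf q(f')^{1/2}\,\mathsf q(f)^{1/2}+\text{negligible}~.
\end{equation}

Split $\theta$ into its two frequency parts $\theta_{\rm I}$ and $\theta_{\rm II}$, which are again profiles. This splits $f=f_\pm[\theta]$ as $f_{\rm I}+f_{\rm II}$. Each part has the form $\int a(x,k)\,e^{ikv_\ep}\hat\theta(k)\,dk$, integrated over a half-line. Here $a$ is a Laurent polynomial in $k$ with smooth compactly supported coefficients.

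We have $dv_\ep(\partial_t)>0$, and $W$ is bounded in $\mathcal D'_\Gamma$. For one of the two half-lines, therefore, $W$ evaluated on $\bar a\,e^{-ik'v_\ep}$ and $a\,e^{ikv_\ep}$ decays rapidly in $|k|+|k'|$, uniformly in $\ep$. Complex conjugation exchanges the half-lines. With a suitable labelling, the second bound in (\ref{eq:profile}) thus shows that $\widetilde W(f_{\rm II},f_{\rm II})$ and $\widetilde W(\bar f_{\rm I},\bar f_{\rm I})$ are negligible. So are the cross terms, by Cauchy--Schwarz.

Using (\ref{eq:state}) and Lemma \ref{lem:flat} we obtain, up to negligible terms,
\[
\mathsf q(f)=\widetilde W(f_{\rm I},f_{\rm I})+\widetilde W(\bar f_{\rm II},\bar f_{\rm II})
=|\tau(\bar f_{\rm I},f_{\rm I})|+|\tau(\bar f_{\rm II},f_{\rm II})|=|c_\alpha|\,|\!|\!|\theta|\!|\!|^2~.
\]
Inserting this into (\ref{eq:CS}) proves the lemma.
\end{proof}

Perturbation theory in $P'$ is not valid at the highest frequencies contained in a general profile. It suffices, however, that one of the two profiles is tame. We write $\psi^{(0)}[\theta]$ for the wave formed with the metric $\eta$ in place of $g_\ep^0$.

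\begin{lem}\label{lem:born}
There is an exponent $A\geq1$, independent of $\gamma$, $N$, $\alpha$ and the profiles, such that for tame $\theta$, arbitrary $\theta'$ and large $N$
\begin{equation}
B(\theta',\theta)=c_\alpha\int\overline{\theta'}\,\partial^5\theta\,dv+\ep^mX+O(\ep^{m+1}\delta^{-A})~,\qquad X:=\ip{P'\psi^{(0)}[\theta]}{\overline{\psi^{(0)}[\theta']}}~.
\end{equation}
\end{lem}
\begin{proof}
The source $j:=P'\psi^{(0)}[\theta]$ is compactly supported in $0<u<1$ and satisfies $K_0^{\rm t}j=0$. Let $h$ be the retarded solution of $P_0h=j$ on Minkowski space in harmonic gauge. Let $w$ be $\chi_-\psi[\theta]-\ep^mh$, with both terms cut off at times later than the support of $f':=\overline{f_+[\theta']}$. Since $O$ is large, $w$ has compact support in $O$.

By (\ref{eq:compare}), $P_\ep w$ is the sum of $f_-[\theta]$, a term supported later than $f'$, and a remainder $r$. As $\theta$ is tame, $\|r\|_\nu=O(\ep^{m+1}\delta^{-A})$ for large $N$, where $A$ depends only on $\nu$ and on the order of $P_\ep$. We choose $\nu$ so that $G_+$ is bounded from $H^\nu$ to $H^1$ on the compact sets in question, uniformly in $\ep$. Then (\ref{eq:negnorm}) gives $\ip{f'}{G_+r}=O(\ep^{m+1}\delta^{-A})$.

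The section $G_-f_-[\theta]$ vanishes on the support of $f'$. So (\ref{eq:duhamel}) yields
\[
B(\theta',\theta)=\ip{f'}{\psi[\theta]}-\ep^m\ip{f'}{h}+O(\ep^{m+1}\delta^{-A})~.
\]
The first term is given by Lemma \ref{lem:flat}. In the second we may replace $f'$ by $[P_0,\chi_+]\overline{\psi^{(0)}[\theta']}$. Indeed, differentiation with respect to the parameter of the metric produces at most one more derivative of $\theta'$, so the difference is $O(\ep)$ in $H^{-2}$. Up to a negligible term, the new source equals $P_0\big((\chi_+-1)\overline{\psi^{(0)}[\theta']}\big)$ on the support of $h$. Moving $P_0$ onto $h$ gives $-X$.
\end{proof}

\begin{propo}\label{propo:passive}
Suppose that $\XX_j=0$ for $j>l$, where $l\geq6$. Set $x_\alpha:=(\alpha,\XX_l(0)\alpha)_{L^2}/c$. If $l\geq7$, then $x_\alpha=0$. If $l=6$, then $x_\alpha$ is real and non-positive.
\end{propo}
\begin{proof}
Fix $\gamma:=1/(2A)$ and then $N$ so large that all negligible terms above are $O(\ep^{m+1})$.

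\emph{Step 1: choice of profiles.} Let $\varphi_0\in C_0^\infty(\bbR)$ satisfy $\varphi_0^{(j)}(0)=0$ for $j<N_*$. Let $\vartheta_0=\partial^{N_*}\varphi_0$, normalised by $\int_{-\infty}^0|\vartheta_0|^2=1$. Put $\vartheta(v)=\delta^{-1/2}\vartheta_0(v/\delta)=\partial^{N_*}\varphi(v)$, and let $\vartheta^<$ be $\vartheta$ multiplied by the characteristic function of $v<0$.

We multiply $\varphi$ by cutoff functions which fall from $1$ to $0$ over an interval of length $\delta\ep^{2m+2}$, adjacent to $v=0$ on the right or on the left. As $\varphi$ vanishes to order $N_*$ at zero, the $N_*$-th derivatives of the products stay $O(\delta^{-1/2})$ on that interval. Translating the second product by $-\beta$, we obtain functions $\vartheta_1$ and $\vartheta'$, admissible in the definition of a profile, with
\begin{equation}\label{eq:cuts}
\begin{aligned}
&\supp(\vartheta-\vartheta_1)\subseteq[0,\infty)~,&&\|\vartheta_1-\vartheta^<\|_{L^2}=O(\ep^{m+1})~,\\
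&\supp\,\vartheta'\subseteq(-\infty,-\beta]~,&&\|\vartheta'-\vartheta^<(\cdot+\beta)\|_{L^2}=O(\ep^{m+1})~.
\end{aligned}
\end{equation}

Let $I$ be convolution with $v_+^{3/2}/\Gamma(5/2)$, the fractional integral of order $5/2$. It is a multiplier of modulus $|k|^{-5/2}$ and satisfies $\partial^5I^2=1$. It spreads supports only to the right, and its adjoint $I^*$ spreads them only to the left. We define
\[
\theta:=I\vartheta~,\qquad\theta_1:=I\vartheta_1~,\qquad\theta':=I^*\vartheta'~.
\]
The profile $\theta$ is tame.

\emph{Step 2: the inequality.} The source $f_-[\theta-\theta_1]$ is supported in $v_\ep\geq0$. The source $f_+[\theta']$ is supported in $v_\ep\leq-\beta$, and at later times. By (\ref{eq:delay}) no causal curve joins the two supports, so $B(\theta',\theta)=B(\theta',\theta_1)$. Lemma \ref{lem:contraction} and (\ref{eq:cuts}) give the passivity inequality
\begin{equation}
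\mathrm{Re}\,\frac{B(\theta',\theta)}{c_\alpha}\leq1+O(\ep^{m+1})~.
\end{equation}
On the other hand,
\[
\int\overline{\theta'}\,\partial^5\theta\,dv=\int\overline{\vartheta'}\,\vartheta\,dv=1+O(\ep^{m+1}\delta^{-1})~.
\]
Comparing with Lemma \ref{lem:born}, we find
\begin{equation}\label{eq:Xbound}
\mathrm{Re}\,(X/c_\alpha)\leq O(\ep\,\delta^{-A})=O(\ep^{1/2})~.
\end{equation}

\emph{Step 3: the leading term of $X$.} After integration over $u$ and $y$, the number $X$ is a finite sum of integrals $\int b(v)\,\overline{\partial^i\theta'}\,\partial^j\theta\,dv$ with $i\leq2$ and $b\in C_0^\infty(\bbR)$. By (\ref{eq:profile}) and tameness, each is $O(\delta^{5-i-j})$. We integrate by parts to move all powers of $\partial$ onto $\theta$. For large $N$ this reproduces the formal series (\ref{eq:X}) near $v=0$ in all orders $\geq l$, and the contributions away from $v=0$ are negligible. Rescaling $v$ by $\delta$ and using (\ref{eq:cuts}), we obtain with $d:=l-5\geq1$
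\[
X=\delta^{-d}\Big(c\,x_\alpha\int_{-\infty}^0\overline{\vartheta_0}\,\partial^d\vartheta_0\,dv+o(1)\Big)~.
\]
Together with (\ref{eq:Xbound}) this implies
\begin{equation}\label{eq:final}
\mathrm{Re}\Big(x_\alpha\int_{-\infty}^0\overline{\vartheta_0}\,\partial^d\vartheta_0\,dv\Big)\leq0~.
\end{equation}

\emph{Step 4: conclusion.} On $(-\infty,0]$, the function $\vartheta_0$ is, up to normalisation, an arbitrary smooth function of bounded support whose first $N_*$ moments vanish. Such functions are dense in $H^d((-\infty,0))$. To see this, choose $\kappa_j\in C_0^\infty((-\infty,0))$ dual to the monomials $v^j$, $j<N_*$. Moments can be cancelled by multiples of $T^{-j-1}\kappa_j(v/T)$, and these functions tend to zero in $H^d$ as $T\to\infty$.

So (\ref{eq:final}) also holds for $\vartheta_0=e^{zv}$ with $\mathrm{Re}\,z>0$, which gives $\mathrm{Re}(x_\alpha z^d)\leq0$. For $d\geq2$ the values of $z^d$ are dense in $\bbC$, so $x_\alpha=0$. For $d=1$ they fill the right half-plane, so $x_\alpha\leq0$.
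\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose that $L$ is consistent and that $L_n$ is not redundant. Choose $\Phi$ and $l$ as in Proposition \ref{propo:algebra}, and apply Proposition \ref{propo:passive} to all $\alpha$ supported in $|y|<r_0/2$.

If $l\geq7$, the sesquilinear form of $\XX_l(0)$ vanishes on these $\alpha$ by polarisation. If $l=6$, this form is semidefinite and vanishes whenever $\alpha^+=0$ or $\alpha^-=0$. By the Cauchy--Schwarz inequality it then vanishes altogether. In both cases $\XX_l(0)=0$ near $y=0$. Its coefficients are polynomials, so $\XX_l(0)=0$. This contradicts Proposition \ref{propo:algebra}.
\end{proof}

\appendix
\section{\label{app:einstein}Consistency of general relativity}

We verify Example \ref{ex:einstein}. Given a formal solution and a lens $O$, we choose a realisation on a much larger lens $O'$ and extend it so that it equals $\eta$ outside a compact set. Its Ricci tensor is $O(\ep^\infty)$ on $O'$.

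We identify sources with perturbations by means of the metric and trace reversal, as in \cite[Example 3.8]{HS}. The gauge-fixed operator $\widetilde P=P+TK^\dagger$ and the operator $K^\dagger K$ are then multiples of normally hyperbolic operators. By the energy estimates their Green's operators are bounded uniformly in $\ep$. The intertwining relations of \cite[Theorem 3.12]{HS} hold on $O'$ up to $O(\ep^\infty)$. This gives property (i).

For property (ii) we use the pseudodifferential splitting of the propagator of a normally hyperbolic operator into frequency parts, see \cite{GW,Ger}. It is constructed by a recursion of symbols and is therefore uniform in $\ep$. It provides a kernel $W$ with the following properties.
\begin{itemize}
\item $W$ is hermitian, bounded in $\mathcal D'_\Gamma$, and has antisymmetric part $i\tau$.
\item Let $\psi$ be the positive frequency part of $(G_+-G_-)f$. Modulo smoothing operators, $\psi$ solves $\widetilde P\psi=0$, and on $\Sigma=\{t=0\}$ it satisfies $i\partial_t\psi=b\psi$. Here $b$ has order one and a positive scalar principal symbol.
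\item Modulo smoothing operators, $W(\bar f,f)$ is the conserved charge of $\psi$, that is, $i$ times the symplectic product of $\bar\psi$ and $\psi$.
\end{itemize}
By pseudolocality, we may arrange that all sections involved are supported in $O'$ at the relevant times. We write $\approx$ for equality up to smoothing operators and $O(\ep^\infty)$ operators applied to $f$. Both kinds of error are allowed in (\ref{eq:state}).

Let $f$ be conserved. Then $K^\dagger(G_+-G_-)f\approx0$. Since $K^\dagger$ preserves the two frequency parts, $K^\dagger\psi\approx0$. Up to the allowed errors, the charge is therefore unchanged if we add $K\xi$ to $\psi$, where $\xi$ is a positive frequency solution of the vector wave equation.

We use this freedom to impose the gauge conditions of \cite{Ger}, namely $\mathrm{tr}\,\psi\approx0$ and $\psi_{0i}\approx0$ on $\Sigma$, in an orthonormal frame adapted to $\Sigma$. These form a system of four equations for $\xi|_\Sigma$. It is elliptic, because for a non-zero null covector $k$ the equations $k^\mu\xi_\mu=0$ and $k_0\xi_i+k_i\xi_0=0$ imply $\xi=0$. We solve it with a parametrix.

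The time component of $K^\dagger\psi\approx0$ now expresses $\psi_{00}|_\Sigma$ as an operator of order $-1$ applied to $\psi|_\Sigma$. The fibre metric is positive definite on traceless purely spatial tensors. So G\aa rding's inequality bounds the charge from below by
\[
c_1\|\psi|_\Sigma\|_{1/2}^2-c_2\|\psi|_\Sigma\|_0^2~,\qquad c_1>0~,
\]
up to the allowed errors. By interpolation this is at least $-C_s\|\psi|_\Sigma\|^2_{-s}$ for every $s$. As $\psi|_\Sigma$ is obtained from $f$ by an operator of finite order, (\ref{eq:state}) follows.

\end{document}
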